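\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{ON DENSITY OF ALGEBRAIC SOLUTIONS\\[1mm] OF THE DUAL EQUATION\\[1mm] FOR SECOND ORDER ODE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pr}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We consider the equations $b''=g(a,b,b')$ that are dual to equations
$$
y''+a_1(x,y)y'^3+3a_2(x,y)y'^2+3a_3(x,y)y'+a_4(x,y)=0 .
$$
They are described by Cartan's nonlinear fourth order partial differential equation for $g$. We prove that every analytic solution $g$ is, near each point, a uniform limit of algebraic solutions $g_n$ with algebraic general integrals. The solution $g_n$ is obtained by elimination from polynomial curves of degree $n$ tangent to $2n-2$ fixed curves. It agrees with $g$ through order $n-2$, and the convergence is geometric. Consequently every analytic equation cubic in $y'$ is locally a limit of equations of the same type with two first integrals rational in $y'$.
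\end{abstract}

\section{Introduction}

E.~Cartan \cite{Car} found which equations share their general integral with an equation
\begin{equation}\label{cubic}
y''+a_1(x,y)y'^3+3a_2(x,y)y'^2+3a_3(x,y)y'+a_4(x,y)=0 .
\end{equation}
They are the equations
\begin{equation}\label{ode}
b''=g(a,b,b')
\end{equation}
in which $g(a,b,c)$, $c=b'$, is a solution of
\begin{multline}\label{full}
g_{aacc}+2cg_{abcc}+2gg_{accc}+c^2g_{bbcc}+2cgg_{bccc}+g^2g_{cccc}\\
+(g_a+cg_b)g_{ccc}-4g_{abc}-4cg_{bbc}-cg_cg_{bcc}\\
-3gg_{bcc}-g_cg_{acc}+4g_cg_{bc}-3g_bg_{cc}+6g_{bb}=0 .
\end{multline}

We use this in the following form (see also \cite{CS}). Let $b=b(a;x,y)$ be a general integral of (\ref{ode}). For fixed $a,b$ it defines a curve in the $(x,y)$-plane. Where $b_y\ne0$, these curves are the solutions of a second order equation, called the dual of (\ref{ode}). Duality is an involution up to point transformations, the class (\ref{cubic}) is invariant under them, and the dual of (\ref{ode}) belongs to this class if and only if (\ref{full}) holds.

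Solutions of (\ref{full}) were constructed by Dryuma \cite{Dr} and by Dryuma and Pavlov \cite{DP}. They come from symmetry reductions or special substitutions, and many of them satisfy the {\it short-cut equation}
\begin{equation}\label{short}
h:=g_{ac}+gg_{cc}-\tfrac12g_c^2+cg_{bc}-2g_b=0,
\end{equation}
which implies (\ref{full}). Kry\'nski \cite{Kr} identified the solutions of (\ref{short}) with planar Veronese webs.

Twistor theory describes all analytic solutions of (\ref{full}) implicitly, by neighborhoods of rational curves with self-intersection one \cite{Hi,FL1}. Meromorphic functions on such a neighborhood are the first integrals of (\ref{cubic}) rational in $y'$. Nontrivial neighborhoods with two independent functions were constructed in \cite{FL1,Lv}, while Falla Luza and Loray \cite{FL2} proved that some have only constants.

We show that the solutions obtainable by algebraic operations approximate all the others. Functions are holomorphic unless stated otherwise. A function is {\it algebraic} if it satisfies a nontrivial polynomial relation with its arguments. This property is preserved by differentiation, composition, passage to implicit functions and analytic continuation. The substitution $(a,b)\mapsto(a-a_0,\,b-b_0-c_0(a-a_0))$ preserves (\ref{full}) and (\ref{short}), so it is enough to work near $a=b=c=0$.

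\begin{thm}\label{main}
Let $g$ be any solution of (\ref{full}) holomorphic near the origin. There are a neighborhood $\Omega$ of the origin, a constant $C$ and, for all large $n$, solutions $g_n$ of (\ref{full}) holomorphic in $\Omega$ with the following properties.

{\rm(i)} The function $g_n$ and the general integral of $b''=g_n$ are algebraic. In the coordinates $(a^{-n},ba^{-n})$ the integral curves are parametrized by polynomials of degree at most $n$, and they are determined by tangency to $2n-2$ fixed branches of algebraic curves, as in Proposition~\ref{tang} below.

{\rm(ii)} The Taylor series of $g_n$ and $g$ at the origin agree through degree $n-2$, and $|g_n-g|\le C\,2^{-n}$ in $\Omega$.

If $g$ satisfies (\ref{short}), then {\rm(ii)} is also achieved by algebraic solutions of (\ref{short}) whose integral curves are graphs of polynomials $b(a)$ of degree at most $n$. If $g$ is real, the $g_n$ can be taken real.
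\end{thm}

\begin{cor}\label{corcubic}
Every holomorphic equation (\ref{cubic}) is, near each point, a uniform limit of equations (\ref{cubic}) with algebraic coefficients that have two independent first integrals rational in $y'$ and algebraic in $x,y$. Any finite jet of the coefficients at the point can be kept fixed.
\end{cor}

\begin{cor}\label{corsmooth}
Every finite jet of a real $C^\infty$ solution of (\ref{full}) is the jet of a real algebraic solution with algebraic general integral.
\end{cor}

To my knowledge no such density statement was known, even for finite jets. The result is local, and for solutions that are only smooth we do not claim approximation on a fixed neighborhood.

Several tools are borrowed. Selecting families of rational curves by tangency conditions is an idea of twistor theory \cite{Hi} and of the theory of admissible families of Bernstein and Gindikin (see \cite{DGM}). Section~2 is an elementary version of it. The system of Section~3 is, up to notation, the first Lax--Sato flow of the Manakov--Santini hierarchy \cite{MS}, finite reductions of which are studied in \cite{BCC}. For the polynomial reduction in the case $y''=f(x,y)$ see \cite{Ko,PT}. Section~5 uses the classical estimate for Faber polynomials. What is added here is the proof that these constructions reach every analytic solution of (\ref{full}), on a domain independent of the degree.

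\section{Method of solution and reductions}

The derivatives $b_x,b_y$ of a general integral are independent solutions of $z''=g_cz'+g_bz$. The classical formula for the Schwarzian derivative of their ratio gives
\begin{equation}\label{schw}
\{b_x/b_y;\,a\}=\frac{d}{da}g_c-\tfrac12g_c^2-2g_b=h .
\end{equation}
So (\ref{short}) says that $b_x/b_y$ is a linear fractional function of $a$ (compare \cite{Kr}).

Fix $m\ge1$, $n\ge2$ and put $N=m+n-2$. Consider the pairs of polynomials
\begin{equation}\label{AB}
\begin{aligned}
A&=q^m+A_{m-2}q^{m-2}+\dots+A_0,\\
B&=xq^n+yq^{n-1}+B_{n-2}q^{n-2}+\dots+B_0,
\end{aligned}
\end{equation}
where $A=q$ if $m=1$. They depend on $x,y$ and on $N$ {\it lower coefficients} $A_i,B_i$. A prime on a function of $q$ denotes $\partial_q$. To a variation $(\dot A,\dot B)$ of the pair we assign the polynomial
\begin{equation}\label{nu}
\nu=A'\dot B-B'\dot A=m\dot x\,q^{N+1}+m\dot y\,q^N+\dots .
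\end{equation}
If $A'$ and $B'$ are coprime, this is an isomorphism onto the polynomials of degree at most $N+1$. Indeed, both spaces have dimension $N+2$. If $\nu=0$, then $A'$ divides $\dot A$, whose degree is smaller, so $\dot A=\dot B=0$.

For arbitrary functions $\varphi_1,\dots,\varphi_N$ of one variable, the curve $(a,b)=(A(q),B(q))$ touches the curves $b=\varphi_j(a)$ if
\begin{equation}\label{touch}
B(q_j)=\varphi_j(A(q_j)),\quad B'(q_j)=\varphi_j'(A(q_j))\,A'(q_j),\quad j=1,\dots,N .
\end{equation}

\begin{pr}\label{tang}
Suppose that (\ref{touch}) holds for one pair with $A',B'$ coprime, that the $q_j$ are distinct, that $A'(q_j)\ne0$, and that $q_j$ is a zero of $B-\varphi_j(A)$ of order exactly two. Then near this pair (\ref{touch}) determines the $q_j$ and the lower coefficients as functions of $x,y$, algebraic if the $\varphi_j$ are algebraic. Where $A'\prod(q-q_j)\ne0$, the formulas
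\begin{equation}\label{param}
a=A,\qquad b=B,\qquad c=\frac{B'}{A'},\qquad g=\frac{A'B''-A''B'}{A'^3}
\end{equation}
define a solution of (\ref{full}), with $x,y,q$ as parameters. For $m=1$ it satisfies (\ref{short}).
\end{pr}

\begin{pf}
For nearby pairs $B-\varphi_j(A)$ has a unique critical point near $q_j$. Let $\sigma_j$ be the critical value. Then (\ref{touch}) reads $\sigma_1=\dots=\sigma_N=0$, and on this set $\dot\sigma_j=\nu(q_j)/A'(q_j)$. These $N$ linear forms are independent. Their common kernel consists of the variations with
$$
\nu=(k_1q+k_0)\Pi,\qquad \Pi=\prod(q-q_j).
$$
By (\ref{nu}), $\dot x,\dot y$ are coordinates on the kernel. The first assertion now follows from the implicit function theorem. Moreover, for some function $v(x,y)$,
$$
A'B_y-B'A_y=m\Pi,\qquad A'B_x-B'A_x=m(q-v)\Pi .
$$
At fixed $a$ we therefore have $b_y=m\Pi/A'$ and $b_x/b_y=q-v$. The ratio has nonzero derivative in $a$, so $b(a;x,y)$ is the general integral of an equation (\ref{ode}), with $g$ given by (\ref{param}).

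Put $\Delta=\partial_x+(v-q)\partial_y$. Then $A'\Delta B=B'\Delta A$. By coprimality $\Delta A=-\tau A'$ and $\Delta B=-\tau B'$ for a polynomial $\tau$ in $q$. Since $\deg\Delta A\le m-1$, the function $\tau$ depends on $x,y$ only. Thus
\begin{equation}\label{D}
DA=DB=0,\qquad D=\partial_x+(v-q)\partial_y+\tau\partial_q .
\end{equation}
Along the curves $a,b={\rm const}$ we have $y'=v-q$ and $dq/dx=\tau$. So the dual equation is $y''=v_yy'+v_x-\tau$. It has the form (\ref{cubic}), and (\ref{full}) follows. For $m=1$ we have $b_x/b_y=a-v$, and $h=0$ by (\ref{schw}).
\end{pf}

We also need a converse. For a pair (\ref{AB}) whose lower coefficients are functions of $x,y$, put $J=A'B_y-B'A_y=mq^N+\dots$. Call the pair {\it regular} at a point $(x,y)$ if there the roots $q_j$ of $J$ are simple, $A'(q_j)\ne0$, and the functions $\alpha_j=A(q_j(x,y))$ satisfy $\partial_y\alpha_j\ne0$.

\begin{pr}\label{conv}
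{\rm(a)} Let a pair (\ref{AB}) satisfy (\ref{D}) in a bidisc and be regular at its point $(0,y_*)$. Suppose that at $x=0$ the lower coefficients are polynomials in $y$. Then near $(0,y_*)$ the pair is given by Proposition~\ref{tang} with algebraic $\varphi_j$. In particular, its coefficients are algebraic in the whole bidisc.

{\rm(b)} For $n\ge3$, regularity at $(0,y_*)$ is a nonempty Zariski open condition on the $2$-jets in $y$ of the lower coefficients at this point.
\end{pr}

\begin{pf}
(a) By (\ref{D}), $A'B_x-B'A_x=(q-v)J$, which vanishes at $q_j$ together with $J$. Hence $\beta_j=B(q_j)$ satisfies $A'(q_j)\,d\beta_j=B'(q_j)\,d\alpha_j$. As $d\alpha_j\ne0$, we get $\beta_j=\varphi_j(\alpha_j)$ for some $\varphi_j$, and (\ref{touch}) holds. At $x=0$ the functions $q_j,\alpha_j,\beta_j$ are algebraic in $y$ and $\partial_y\alpha_j\neq0$, so $\varphi_j$ is algebraic.

A common root of $A'$ and $B'$ would be a root of $J$, so these polynomials are coprime. The function $\sigma=B-\varphi_j(A)$ satisfies $\sigma=\sigma'=0$ on $q=q_j(x,y)$, and hence $\sigma_y=0$ there. If $\sigma''$ vanished at a point of this surface, so would $\sigma'_y$, and $J=A'\sigma_y-\sigma'A_y$ would have a multiple root. So all hypotheses of Proposition~\ref{tang} hold.

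(b) We have $\partial_y\alpha_j=(A_y-A'J_y/J')(q_j)$. Regularity thus means that the resultants of $J$ with $J'$, with $A'$ and with $A_yJ'-A'J_y$ are nonzero. This is a Zariski open condition.

To see that it can be met, choose $A,B$ at the point with $A',B'$ coprime, by adjusting $B_1$. By (\ref{nu}) the first derivatives can be chosen so that $J$ is any polynomial $mq^N+\dots$. Take one with simple roots different from those of $A'$. Finally,
$$
J_y=(A'B_{yy}-B'A_{yy})+(A_y'B_y-B_y'A_y),
$$
and by (\ref{nu}) the first bracket can be any polynomial of degree at most $N-1$. So the values $J_y(q_j)$ can be prescribed, and we can make all $\partial_y\alpha_j$ nonzero.
\end{pf}

\section{Initial values as variables}

Let $g$ be a solution of (\ref{full}) near the origin. Take $x=b(0)$ and $y=b'(0)$ as the constants in the general integral:
$$
b=x+ya+wa^2+\dots,\qquad w(x,y)=\tfrac12g(0,x,y).
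$$
Put $q=b_x/b_y+w_y$. Then $q=1/a+O(a)$, so $s=1/q=a+O(a^3)$ can replace $a$ as a coordinate. Define $U(x,y,q)$ and $W(x,y,q)$ by
\begin{equation}\label{ab}
\frac1a=q+U,\qquad b=x+(y+W)a .
\end{equation}
They are holomorphic near $x=y=s=0$ and vanish at $s=0$:
$$
U=u(x,y)s+O(s^2),\qquad W=w(x,y)s+O(s^2).
$$
For a Laurent series $Z$ at $q=\infty$ write $Z=Z_++Z_-$, where $Z_+$ is the polynomial part. For $F=F_-$ put $TF=(qF)_-$.

\begin{pr}\label{corr}
Formulas (\ref{ab}) give a one-to-one correspondence between germs of solutions of (\ref{full}) and germs of solutions, vanishing at $s=0$, of the system
\begin{equation}\label{sys}
\begin{aligned}
U_x&=TU_y-w_yU_y-u_yU_q,\\
W_x&=TW_y-w_yW_y-u_yW_q-U,
\end{aligned}
\end{equation}
where $u,w$ are the coefficients of $s$ in $U,W$. The dual equation is
\begin{equation}\label{dual}
y''=w_{yy}y'+w_{xy}-u_y .
\end{equation}
\end{pr}

\begin{pf}
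For $a\ne0$ the curves $a,b={\rm const}$ have slope $y'=-b_x/b_y=w_y-q$. In the space of $x,y,q$ they are tangent to
$$
D=\partial_x+(w_y-q)\partial_y+\tau\partial_q,\qquad \tau=w_{xy}+w_{yy}y'-y'' .
$$
By Cartan's theorem $\tau$ is a polynomial in $q$. The identity $D(q+U)=0$ gives
$$
\tau(1+U_q)=-U_x+(q-w_y)U_y=u_y+O(s).
$$
So $\tau=u_y$. This proves (\ref{dual}) and the first equation of (\ref{sys}). The second is the identity $D(b/a)=0$, where $b/a=x(q+U)+y+W$.

Conversely, let $U,W$ solve (\ref{sys}). Then (\ref{ab}) gives $a=s+O(s^3)$ and $b=x+ya+wa^2+\dots$, which is the general integral of an equation (\ref{ode}) near the origin. System (\ref{sys}) says that $Da=Db=0$ with $\tau=u_y$. Hence $q=b_x/b_y+w_y$, and the dual equation is (\ref{dual}). So (\ref{full}) holds for $a\ne0$, and for $a=0$ by continuity.
\end{pf}

System (\ref{sys}) has a unique formal solution $F=(U,W)=\sum F_{ijk}x^iy^js^k$, $k\ge1$, with given {\it data} $F^0=F|_{x=0}$. Data are always assumed to vanish at $s=0$.

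\begin{pr}\label{cauchy}
{\rm(a)} Let both components of $F^0$ be holomorphic and bounded by $K$ for $|y|\le r$, $|q|\ge R$. Then $F$ converges and is bounded by $K'$ for $|x|,|y|\le\delta$, $|q|\ge2R$, where $\delta>0$ and $K'$ depend only on $r,R,K$.

{\rm(b)} The coefficient $F_{ijk}$ depends only on those $F_{0j'k'}$ with $j'\le i+j$ and $k'\le i+k$.

{\rm(c)} If $A=a^{-m}$ and $B=ba^{-n}$ are polynomials in $q$ at $x=0$, then they are polynomials for all $x$. They have the form (\ref{AB}) and satisfy (\ref{D}).
\end{pr}

\begin{pf}
(a) For a scalar series $G=\sum G_{ijk}x^iy^js^k$ put
$$
\widehat G(x,y,z)=\sum|G_{ijk}|\,x^iy^j(2R)^{-k}e^{kz},
$$
and let $\ll$ denote majorization of Taylor coefficients in $x,y,z$. Let $G_1$ be the coefficient of $s$ in $G$. Since $e^{kz}\ll e^{(k+1)z}$ for $k\ge0$, we have
$$
\widehat{TG}\ll2R\,\widehat G,\qquad G_1\ll2R\,\widehat G,\qquad \widehat{G_q}=(2R)^{-1}e^z\,\widehat G_z .
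$$
By Cauchy's inequalities the data satisfy
$$
\widehat{U^0},\ \widehat{W^0}\ll\Phi^0=\frac{K}{(1-y/r)(1-e^z/2)} .
$$
By the Cauchy--Kovalevskaya theorem the problem
$$
\Phi_x=2R(\Phi_y+\Phi_y^2)+e^z\Phi_y\Phi_z+\Phi,\qquad \Phi|_{x=0}=\Phi^0,
$$
has a solution holomorphic near $x=y=z=0$. It depends only on $r,R,K$. Comparing with (\ref{sys}), we get $\widehat U,\widehat W\ll\Phi$ by induction on the power of $x$. It remains to put $z=0$ and $x=y=\delta$ with $\delta$ small.

(b) System (\ref{sys}) expresses $F_{i+1,j,k}$ through the $F_{i'j'k'}$ with $i'\le i$, $j'\le j+1$, $k'\le k+1$. Use induction on $i$.

(c) Let $Z$ be $A$ or $B$. Then $DZ=0$, and $D$ maps polynomials in $q$ to polynomials. Hence $(DZ_-)_-=0$, that is,
$$
\partial_xZ_-=T\partial_yZ_--w_y\partial_yZ_--u_y\partial_qZ_- .
$$
Since $Z_-=0$ at $x=0$, all its derivatives in $x$ vanish there, and $Z_-=0$. The form (\ref{AB}) follows from $A=(q+U)^m$ and $B=x(q+U)^n+(y+W)(q+U)^{n-1}$.
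\end{pf}

The theorem is now reduced to a question about the data.

\begin{pr}\label{appr}
Let $g$ be a solution of (\ref{full}) with data $F^0$. Suppose that for each $n\ge3$ there are an integer $m\ge1$ and data $F_n^0=(U_n^0,W_n^0)$ such that:

{\rm(a)} $U_n^0,W_n^0$ are holomorphic and bounded by $K$ for $|y|\le r$, $|q|\ge R$, with $r,R,K$ independent of $n$;

{\rm(b)} $F_n^0$ and $F^0$ have the same coefficients of $y^js^k$ for $j\le n$, $k\le n-1$;

{\rm(c)} $A^0=(q+U_n^0)^m$ and $B^0=(y+W_n^0)(q+U_n^0)^{n-1}$ are polynomials in $y,q$.

Then there are algebraic solutions $g_n$ of (\ref{full}), with algebraic general integrals, that have property {\rm(ii)} of Theorem~\ref{main}. In the coordinates $(a^{-m},ba^{-n})$ their integral curves form the analytic continuation of a family of Proposition~\ref{tang} with algebraic $\varphi_j$. If the $F_n^0$ are real, so are the $g_n$.
\end{pr}

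\begin{pf}
Increase $R$ so that $R>2K$. Then $A^0\ne0$ for $|y|\le r$, $|q|\ge R$. Take $\delta\le r$ from Proposition~\ref{cauchy}(a) for the bound $K+1$, and put $y_*=\delta/n$.

To each lower coefficient of $A^0,B^0$ add a term $y^{n+1}(\kappa_0+\kappa_1y+\kappa_2y^2)$, with its own constants $\kappa_i$. Since $y_*\ne0$, these terms can have arbitrary $2$-jets at $y_*$. By Proposition~\ref{conv}(b), there are arbitrarily small real constants for which the pair is regular at $(0,y_*)$. Define new data by
$$
q+U_n^0=(A^0)^{1/m},\qquad y+W_n^0=B^0(q+U_n^0)^{1-n}.
$$
The changes in $A^0$ and $B^0$ are $O(q^{m-2})$ and $O(q^{n-2})$, and they are divisible by $y^{n+1}$. So for small constants the new data vanish at $s=0$ and satisfy (a) with $K+1$ in place of $K$, as well as (b) and (c).

Let $F_n$ be the solution of (\ref{sys}) with these data. Let $a_n,b_n$ be the functions of $x,y,s$ given by (\ref{ab}), and $g_n$ the corresponding solution of (\ref{full}). By Propositions~\ref{cauchy}(c) and~\ref{conv}(a), the pair $(a_n^{-m},b_na_n^{-n})$ is of the stated kind and is algebraic. Hence $a_n$, $b_n$, the general integral and $g_n$ are algebraic.

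By Proposition~\ref{cauchy}(a,b), the functions $F_n-F$ are uniformly bounded in a fixed polydisc in $x,y,s$ and have no terms of degree less than $n$. By the Schwarz lemma $F_n\to F$ uniformly in a smaller polydisc. Put
$$
c_n=\frac{\partial_sb_n}{\partial_sa_n},\qquad \Theta_n=(a_n,b_n,c_n),\qquad\mbox{so that}\qquad g_n\circ\Theta_n=\frac{\partial_sc_n}{\partial_sa_n}.
$$
The maps $\Theta_n$ fix the origin and converge near it to the analogous map for $g$, which is invertible. Thus for large $n$ the inverses $\Theta_n^{-1}$, and with them the $g_n$, are holomorphic and uniformly bounded in a fixed polydisc.

By (\ref{ab}), $a_n,b_n$ agree with $a,b$ through degree $n$. So $c_n$ agrees with $c$ through degree $n-1$, and $g_n$ with $g$ through degree $n-2$. The Schwarz lemma now gives $|g_n-g|\le C2^{-n}$ in the polydisc of half the size.
\end{pf}

\section{Short-cut $(a,b,c)$-equation}

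Let $g$ satisfy (\ref{short}). By (\ref{schw}), $q$ is a linear fractional function of $a$. Since $q=1/a+O(a)$, this means $q=1/a$. Thus (\ref{short}) is the reduction $U=0$ of (\ref{sys}).

Write $W^0=\sum W_{jk}y^js^k$ and choose $r,R$ with $\sum|W_{jk}|r^jR^{-k}<\infty$. The data
$$
U_n^0=0,\qquad W_n^0=\sum_{j\le n,\ k\le n-1}W_{jk}\,y^js^k
$$
satisfy the hypotheses of Proposition~\ref{appr} with $m=1$. For the resulting solutions $1/a=A=q$, so they satisfy (\ref{short}). Their integral curves are the graphs of the polynomials
$$
b=a^nB(1/a)=x+ya+B_{n-2}a^2+\dots+B_0a^n .
$$
This proves the part of Theorem~\ref{main} that concerns (\ref{short}).

\section{Full $(a,b,c)$-equation}

When $U\ne0$, truncation of the data does not give condition (c) of Proposition~\ref{appr}. We take $m=n$ and truncate powers of $q+U$ instead.

\medskip
\begin{pf}[Proof of Theorem~\ref{main}]
Choose $r,R$ so that for both components of $F^0$ the sum of the moduli of the Taylor terms at $|y|=r$, $|q|=R$ is at most $R$. This is achieved by taking $r$ small and $R$ large. Let $U^*,W^*$ be the sums of the terms $y^js^k$ of $U^0,W^0$ with $j\le n$, $k\le n-1$. Put
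$$
\ell=q+U^*,\qquad \mu=y+W^*,\qquad A^0=(\ell^n)_+,\qquad B^0=(\mu\ell^{n-1})_+ .
$$
Then $A^0,B^0$ are polynomials in $y,q$.

Let $|y|\le r$. On the circle $|q|=R$ we have $|\ell|\le2R$ and $|\mu|\le r+R$. For $|q|\ge5R$ we have $4R\le|\ell|\le|q|+R$. Cauchy's formula gives
$$
|Z_-(q)|\le\frac{R}{|q|-R}\,\max_{|\zeta|=R}|Z(\zeta)|,\qquad |q|>R,
$$
for every Laurent polynomial $Z$. Hence for $|q|\ge5R$ the functions
$$
\varepsilon=\frac{(\ell^n)_-}{\ell^n},\qquad \eta=\frac{(\mu\ell^{n-1})_-}{\ell^{n-1}}
$$
satisfy
\begin{equation}\label{est}
|\varepsilon|\le2^{-n-2},\qquad |\varepsilon\ell|\le\tfrac32R\,2^{-n},\qquad |\eta|\le(r+R)\,2^{-n}.
\end{equation}
In this domain define the data by
$$
q+U_n^0=\ell\,(1-\varepsilon)^{1/n},\qquad y+W_n^0=(\mu-\eta)(1-\varepsilon)^{(1-n)/n}.
$$
Then $(q+U_n^0)^n=A^0$ and $(y+W_n^0)(q+U_n^0)^{n-1}=B^0$, which is condition (c) of Proposition~\ref{appr}.

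We have $|(1-\varepsilon)^\gamma-1|\le2|\varepsilon|$ for $|\gamma|\le1$. So by (\ref{est}) the differences $U_n^0-U^*$ and $W_n^0-W^*$ are bounded independently of $n$. This is condition (a), with $5R$ in place of $R$.

Finally, $\varepsilon=O(s^{n+1})$ and $\eta=O(s^n)$, so both differences are $O(s^n)$. This is condition (b). Proposition~\ref{appr} with $m=n$, $N=2n-2$ gives (i) and (ii). All steps, here and in Section~4, preserve reality.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{corcubic}]
Let $b''=g$ be dual to the given equation near a line element at the given point. By Proposition~\ref{corr}, a local biholomorphic map $\Psi$ transforms the given equation into (\ref{dual}). Consider the equations (\ref{dual}) that belong to the solutions $F_n$. They have algebraic coefficients and the independent first integrals $A,B$, which are polynomials in $q=w_y-y'$. Their coefficients converge uniformly to those for $F$ and agree with them through degree $n-4$.

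Pull them back by the Taylor polynomial of $\Psi$ of degree $n$. This preserves the form (\ref{cubic}) and algebraicity, and it acts on $y'$ by a linear fractional substitution. The new coefficients involve at most second derivatives of the map. So they converge to the given ones and agree with them through degree $n-4$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{corsmooth}]
The derivation of (\ref{sys}) is valid for smooth $g$, separately for $s>0$ and $s<0$. So the Taylor series of $F$ is a formal solution. Keep only the terms of its data with $j\le n$, $k\le n-1$. Propositions~\ref{cauchy} and~\ref{corr} give a real analytic solution of (\ref{full}). By the count of degrees in the proof of Proposition~\ref{appr}, it has the same $(n-2)$-jet as $g$. Apply Theorem~\ref{main} to it.
\end{pf}

The following remarks show in which respects the theorem cannot be strengthened.

\begin{rem}\rm
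The degree $n-2$ in (ii) is exact for this construction. Take the solution $g=a^{n-1}$. If $g_n$ agreed with it through degree $n-1$, the integral curve $x=y=0$ would be $b=a^{n+1}/(n(n+1))+\dots$. Then $ba^{-n}$ would be nonzero and would vanish at $q=\infty$, so it would not be a polynomial in $q$.
\end{rem}

\begin{rem}\rm
Curves of bounded degree do not suffice, even up to point transformations. Equations (\ref{D}) express the $x$-derivatives of the lower coefficients as polynomials in $x,y$, these coefficients and their first $y$-derivatives. Hence the $k$-jets of the dual equations in Proposition~\ref{tang} depend polynomially on at most $2+N(k+3)$ numbers. Point transformations act rationally and add at most $(k+3)(k+4)$ numbers. The $k$-jets of equations (\ref{cubic}) form a space of dimension $2(k+1)(k+2)$, which exceeds the sum for fixed $N$ and large $k$.
\end{rem}

\begin{rem}\rm
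``Algebraic'' cannot be replaced by ``rational''. Let a solution $g$ be rational in $c$. At a pole of order $d\ge1$, for generic $a,b$, the term $g^2g_{cccc}$ of (\ref{full}) has a pole of order $3d+4$, and the other terms have order at most $2d+4$. So $g$ is a polynomial in $c$. If its degree is $d\ge4$, this term has degree $3d-4$, and the others have degree at most $2d-2$. So $g$ is at most cubic in $c$, and the same holds for all limits of such solutions. In this case (\ref{ode}) and its dual are both cubic, which happens only for equations equivalent to $b''=0$ \cite{Car}.
\end{rem}

\section{Examples}

The first members of the family of Proposition~\ref{tang} can be written down at once.

Let $m=1$, $n=2$. The integral curves are the parabolas
$$
b=\varphi(t)+\varphi'(t)(a-t)+\tfrac12g\,(a-t)^2
$$
tangent to an arbitrary curve $b=\varphi(a)$. We obtain the solution
$$
g=\frac{c-\varphi'(t)}{a-t},\qquad 2b=2\varphi(t)+(a-t)\bigl(c+\varphi'(t)\bigr),
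$$
where the second relation defines $t(a,b,c)$ for $a\ne t$, $g\ne\varphi''(t)$. As a check, implicit differentiation gives $g_c=2/(a-t)$ and $g_b=-2/(a-t)^2$. Since $t$ is constant along the integral curves, $h=(-2-2+4)/(a-t)^2=0$.

Let $m=n=2$. The integral curves are the parabolas, with axes in any direction, tangent to two arbitrary curves $b=\varphi(a)$ and $b=\psi(a)$. Take the abscissas $t_1,t_2$ of the points of contact as the constants. The classical equation of a parabola in terms of two tangents gives the general integral
$$
\sqrt{\frac{b-\varphi(t_1)-\varphi'(t_1)(a-t_1)}{\psi(t_2)-\varphi(t_1)-\varphi'(t_1)(t_2-t_1)}}
+\sqrt{\frac{b-\psi(t_2)-\psi'(t_2)(a-t_2)}{\varphi(t_1)-\psi(t_2)-\psi'(t_2)(t_1-t_2)}}=1 .
$$
Wherever the hypotheses of Proposition~\ref{tang} hold, elimination of $t_1,t_2$ gives a solution of (\ref{full}) with two arbitrary functions, and elimination of $a,b$ gives an equation (\ref{cubic}) for $t_2(t_1)$. Here $a=q^2+A_0$, so $h=3/(8q^4)$ by (\ref{schw}). Hence these solutions of the full equation do not satisfy the short-cut one.

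\end{document}
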